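\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf High-quality axions, gaugino condensation\\[4pt] and anomalous $U(1)$'s}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Models with an anomalous $U(1)$ contain an axion at the perturbative level. We ask whether it can solve the strong CP problem when the Green-Schwarz mechanism is universal, a hidden sector condenses, and every operator allowed by gauge invariance is present. We count the axions which survive condensation and identify two Peccei-Quinn breaking operators which no abelian non-R gauge symmetry can forbid. We then construct supergravity models in which one condensate stabilizes the dilaton and the charged scalars, in an exact Minkowski minimum with broken supersymmetry and one massless axion. Summing all gauge-invariant monomials, instantons included, we show that the breaking of the axion shift symmetry is bounded by those two operators. In an example with the MSSM as visible sector and a gravitino mass of $89$ TeV, the induced $\bar\theta$ is below $2\times10^{-22}$. It is dominated by an instanton operator which would be allowed even without a hidden sector. No R-symmetry, second light modulus or correction to the tree-level dilaton K\"ahler potential is needed.
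\end{abstract}

\section{Introduction and Conclusions}

The Peccei-Quinn (PQ) solution to the strong CP problem \cite{PQ} requires an axion whose potential comes from QCD to about one part in $10^{10}$. Heterotic models offer a natural candidate in the partner of the dilaton. They also offer hidden gauge groups which couple to it exactly as QCD does. Gaugino condensation in those groups is the standard way of giving a potential to the dilaton, and it generically makes the axion heavy \cite{old,SW}.

Bonnefoy and Dudas \cite{BD} studied this problem in the presence of an anomalous $U(1)_X$ with a Green-Schwarz (GS) mechanism \cite{GS}. They proved that a massless pseudoscalar always exists in perturbation theory once a charged scalar has a vacuum expectation value (vev). In the minimal condensation model of \cite{BinDud}, they found that it is light enough only for $m_{3/2}\ll10^{-14}$ eV. They then proposed the 3-2 model as a hidden sector which keeps it massless. For a universal GS mechanism they did not exhibit a vacuum with a stabilized dilaton, and they did not examine the higher-dimensional operators allowed by the gauge symmetries.

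Recent work has reinforced the difficulty. Among closed-string axions, condensation is compatible with the PQ mechanism only if a model-dependent axion is also light \cite{LPW,BDRS}, which almost never happens in the Calabi-Yau ensembles of \cite{BDRS}. In free fermionic models, the difficulty has motivated a search for hidden groups small enough to be harmless \cite{BDF}. Other known ways out use discrete R-symmetries together with large corrections to the dilaton K\"ahler potential \cite{BanksDine}, non-universal GS couplings \cite{BCL}, or separate accidental symmetries broken at an intermediate scale \cite{accions}.

Here we show that the dilaton and the scalars which cancel the Fayet-Iliopoulos (FI) term can provide a QCD axion without any of these ingredients. There are three steps.
\begin{enumerate}
\item We extend the axion count of \cite{BD} to theories with a condensate. Universality implies that two PQ-breaking operators are always allowed: a dressed instanton $I$ in the superpotential, and a perturbative operator $O$ in the K\"ahler potential (Theorem 1).
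\item A single condensate stabilizes the dilaton and all the scalars which give mass to the hidden quarks. We find a global Minkowski minimum, its spectrum and the axion decay constant in closed form (Theorem 2).
\item For suitable charges, the sum of all PQ-breaking operators is bounded by a fixed multiple of the contributions of $I$ and $O$ (Theorem 3). Moreover, $O$ can be made less important than $I$. The condensate then costs nothing in axion quality.
\end{enumerate}
We give two examples with Froggatt-Nielsen charges for the Minimal Supersymmetric Standard Model (MSSM). The first has a single $U(1)_X$ and two charged scalars, the smallest possible number. The second has no exotic Standard Model matter and reaches the limit set by $I$. Their gravitino masses are $18$ and $89$ TeV, more than $27$ orders of magnitude above the bound found in \cite{BD} for the minimal model.

Several of our tools are known. Protecting an axion with coprime gauge charges goes back to \cite{BS}, and gauging a combination of the PQ symmetries of two sectors was developed in \cite{FISY}. Determinants of mass matrices were used to limit gauge protection in \cite{det}, and the suppression of small instantons by Yukawa couplings was studied in \cite{ChoiKim}. One nonperturbative term is known to be able to fix several saxions after uplifting \cite{saxion}, and the factorized uplift which we use is that of \cite{AS}. See \cite{GalSer} for other Minkowski vacua with an anomalous $U(1)$. What is new, to our knowledge, is a universal GS model in which dilaton stabilization and protection against all operators hold together, with an optimal bound on the latter. Our results concern effective supergravity, and we do not construct a string compactification. The assumptions are collected in Section \ref{comments}.

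\section{Anomalous $U(1)$ models with a condensate}\label{general}

\subsection{The heterotic set-up}

We set $M_P=2.435\times10^{18}$ GeV to one. The nonabelian gauge factors have Kac-Moody level one, so that their kinetic function is the dilaton $S$. We write
\be
\zeta=e^{-8\pi^2S}\ ,\qquad s=8\pi^2\,{\rm Re}\,S=\frac{2\pi}{\alpha}\ .
\ee
There are $N$ scalars $\phi_i$ with nonzero vev's, neutral under the nonabelian factors, and
\be
K_0=-\ln(S+\bar S)+\sum_i|\phi_i|^2\ .
\ee
The abelian gauge group may contain several $U(1)$'s and discrete factors, none of which is an R-symmetry. Universality means that each of its elements multiplies $\zeta$ by one phase, which cancels the anomalies with all nonabelian factors at once. For a $U(1)$, the charge of $\zeta$ is the common anomaly $c=\sum 2T({\bf r})\,q$, summed over chiral multiplets with $T({\rm fund})=1/2$. Its D-term is
\be
D=\sum_iq_i|\phi_i|^2+\frac{c}{2s}\ . \label{D}
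\ee

The hidden sector is $SU(N_c)$ supersymmetric QCD with a quark mass matrix $m_Q(\phi_i)$ of maximal rank. We use the following exact results \cite{IS}, valid for any number of flavors. In the supersymmetric vacua, the effective superpotential and the mesons $M=Q\tilde Q$ are
\be
W_{np}=N_c\Lambda^3\ ,\qquad \Lambda^{3N_c}=\zeta\det m_Q\ ,\qquad M=\Lambda^3m_Q^{-1}\ . \label{exact}
\ee
We take $\det m_Q$ and the field dependence of the visible quark masses to be monomials. Then
\be
\Lambda^{3N_c}=\zeta\prod_i\phi_i^{n_i}\ ,\qquad \theta=\arg I+{\rm const}\ ,\qquad I\equiv\zeta\prod_i\phi_i^{c_i}\ , \label{dress}
\ee
where $\theta$ is the physical QCD angle and $n_i,c_i$ are integers, which we take to be nonnegative. Anomaly cancellation is the statement that $\Lambda^{3N_c}$ and $I$ are both gauge invariant. We define $\Delta_i=c_i-n_i$.

\subsection{Axions after condensation}

{\bf Theorem 1.} {\it Let $R$ be the rank of the matrix of $U(1)$ charges of the $\phi_i$.
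\begin{enumerate}
\item[(i)] Exactly $N-R$ physical pseudoscalars leave $\Lambda^3$ unchanged. One of them couples to QCD if and only if $\Delta\neq0$, which requires $N\geq R+1$.
\item[(ii)] If $\Delta\neq0$, all the gauge symmetries allow $I$ in the superpotential and
\be
O=\prod_{\Delta_i>0}\phi_i^{\Delta_i}\prod_{\Delta_i<0}\bar\phi_i^{\,|\Delta_i|} \label{O}
\ee
in the K\"ahler potential. At fixed $\Lambda^3$, both have the phase $\theta+{\rm const}$.
\end{enumerate}}

\noindent{\bf Proof.} Let $\vartheta_0=\arg\zeta$ and $\vartheta_i=\arg\phi_i$. Invariance of $\Lambda^{3N_c}$ expresses each charge of $\zeta$ in terms of those of the $\phi_i$. The gauge orbits in the space of the $N+1$ phases therefore have dimension $R$, and $N+1-R$ phases are physical. The condensate depends on the single nonzero linear form $\Theta=\vartheta_0+\sum n_i\vartheta_i$, whose kernel contains $N-R$ physical directions.

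The QCD angle is constant on this kernel if and only if $\vartheta_0+\sum c_i\vartheta_i$ is proportional to $\Theta$. Comparing the coefficients of $\vartheta_0$, this means $\Delta=0$. The difference of the two forms, $\sum\Delta_i\vartheta_i$, is gauge invariant and does not involve $\vartheta_0$. It must vanish when $N=R$. This proves (i).

The operator $I$ is holomorphic and invariant. The operator $O$ transforms like $I/\Lambda^{3N_c}$, which is invariant, and it has the same phase. This proves (ii). $\square$\\

The minimal model of \cite{BD,BinDud} has $N=R=1$, so the condensate lifts its only axion. Part (ii) shows that adding scalars cannot give an axion which is massless to all orders in perturbation theory, since $O$ contains no power of $\zeta$. The best one can do is to make $O$ small and to forbid everything larger.

The same argument applies to the 3-2 model \cite{ADS} used in \cite{BD}. At level one its superpotential contains $\zeta/X_3$, where $X_3$ is quartic in the hidden fields. If the visible sector involves one flavon $\phi$, then $I=\zeta\phi^c$. The ratio $\phi^cX_3$ of these two invariants is an allowed superpotential term, and together with a constant term it lifts the axion. For an order-of-magnitude estimate, let this sector break supersymmetry with vev's $v$ and $F\sim m_{3/2}\lesssim v^2$, and treat the new term as a perturbation. It gives $\delta V\sim Fv^3|\phi|^c\gtrsim m_{3/2}^{5/2}|\phi|^c$. For a realistic $|\phi|^c\sim10^{-18}$, this is too large unless $m_{3/2}\lesssim1$ eV. We therefore keep supersymmetric QCD as the hidden sector and enlarge the set of scalars instead.

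\section{A massless axion: stabilizing the dilaton}\label{vacuum}

\subsection{The vacuum and its spectrum}

We add a constant $W_0$ and a neutral Polonyi field $Z$, coupled in the factorized way of \cite{AS}:
\be
K=K_0+|Z|^2\ ,\qquad W=P(Z)\,(W_0+N_c\Lambda^3)\ ,\qquad P(Z)=Z+2-\sqrt3\ . \label{model}
\ee

\noindent{\bf Theorem 2.} {\it Suppose that all $n_i\geq1$. Choose $s>N_c/2$, and set $\beta=2s/N_c$ and
\be
\lambda=\Big[e^{-s}\prod_i\Big(\frac{n_i}{2s}\Big)^{n_i/2}\Big]^{1/N_c}\ ,\qquad |W_0|=(2s+N_c)\lambda\ . \label{lambda}
\ee
The scalar potential of (\ref{model}) is nonnegative. It vanishes at
\be
8\pi^2\,{\rm Re}\,S=s\ ,\qquad |\phi_i|^2=\frac{n_i}{2s}\ ,\qquad N_c\Lambda^3=-\frac{W_0}{\beta+1}\ ,\qquad Z=\sqrt3-1\ , \label{vev}
\ee
where $|\Lambda^3|=\lambda$, $|W|=2s\lambda$ and
\be
m_{3/2}=4\pi\sqrt s\,\lambda\,\exp\Big(2-\sqrt3+\frac{\sum_in_i}{4s}\Big)\ . \label{m32}
\ee
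The only massless physical scalars are the $N-R$ axions of Theorem 1. Their saxions have mass $2m_{3/2}$. The pseudoscalar and the scalar along the condensate have masses $\Omega\,m_{3/2}$ and $(\Omega-2)\,m_{3/2}$, where $\Omega=(\beta+1)(1+\sum_i|\phi_i|^2)$.}\\

\noindent{\bf Proof.} Let $G=K+\ln|W|^2$ and $y=N_c\Lambda^3/(W_0+N_c\Lambda^3)$. Treating $\beta=8\pi^2(S+\bar S)/N_c$ as a field, we have
\be
G_S=-\frac{1+\beta y}{S+\bar S}\ ,\qquad \phi_iG_i=|\phi_i|^2+\frac{n_i}{N_c}\,y\ ,\qquad G_Z=\bar Z+\frac1P\ .
\ee
The potential is
\be
V=e^G\Big[\,|1+\beta y|^2+\sum_i|G_i|^2+\big(|G_Z|^2-3\big)\Big]+V_D\ . \label{V}
\ee
The last term in the bracket is nonnegative, because
\be
|PG_Z|=\big|1+|P|^2-(2-\sqrt3)P\big|\geq1+|P|^2-(2-\sqrt3)|P|\geq\sqrt3\,|P|\ ,
\ee
with equality only at $P=1$. Hence $V\geq0$.

The other terms in the bracket vanish for $y=-1/\beta$ and $|\phi_i|^2=n_i/2s$. The first condition is the third equation of (\ref{vev}). Its modulus is (\ref{lambda}), and its phase fixes $\Theta$. Each D-term (\ref{D}) then equals $(c+\sum q_in_i)/2s$, which vanishes by gauge invariance of $\Lambda^{3N_c}$. Evaluating $e^{G/2}$ gives (\ref{m32}).

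Every term of (\ref{V}) vanishes quadratically at this point, so $Z$ does not mix with the other fields. It has the usual Polonyi masses squared, $2\sqrt3\,m_{3/2}^2$ and $(4-2\sqrt3)\,m_{3/2}^2$. For the rest we use coordinates $z^I=(S,\ln\phi_i)$, in which $K_0$ depends only on the real parts. Then
\be
G_{I\bar J}=g_{IJ}={\rm diag}\big((S+\bar S)^{-2},|\phi_i|^2\big)\ ,\qquad G_{IJ}=g_{IJ}+y(1-y)\,\alpha_I\alpha_J\ ,
\ee
where $\alpha_I=\partial_I\ln\Lambda^3=(-8\pi^2,n_i)/N_c$. In the vacuum,
\be
g^{IJ}\alpha_I\alpha_J=\beta^2\Big(1+\sum_i|\phi_i|^2\Big)\ ,\qquad y(1-y)=-\frac{\beta+1}{\beta^2}\ ,
\ee
and the product of these two numbers is $-\Omega$.

To quadratic order, the F-term potential of these fields is $m_{3/2}^2\,g^{IJ}\delta G_I\,\overline{\delta G_J}$. Take a real orthonormal basis with one vector along $\alpha$, and write each component as $\delta z=(x_1+ix_2)/\sqrt2$. Along $\alpha$ we find $\delta G=(1-\Omega)\delta z+\delta\bar z$. This gives masses $(\Omega-2)m_{3/2}$ for $x_1$ and $\Omega m_{3/2}$ for $x_2$, and $\Omega>2$ since $\beta>1$. In each of the $N$ orthogonal directions $\delta G=\sqrt2\,x_1$, so $x_1$ has mass $2m_{3/2}$ and $x_2$ is massless. The $R$ gauge directions are orthogonal to $\alpha$. There, $x_2$ is absorbed by a gauge field and $V_D$ adds a positive mass squared for $x_1$. $\square$\\

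No separate mechanism is needed for the vev's of the $\phi_i$. The condensate fixes them at values which cancel the FI term automatically.

\subsection{The decay constant}

The QCD angle is $\gamma_I\,{\rm Im}\,z^I$ with $\gamma=(-8\pi^2,c_i)=N_c\alpha+(0,\Delta_i)$. The canonical pseudoscalars are $\sqrt2\,{\rm Im}\,z$, so $f_a^{-2}$ is half the squared norm of the part of $\gamma$ orthogonal to $\alpha$. With the metric $g^{IJ}$,
\be
|(0,\Delta)|^2=2s\sum_i\frac{\Delta_i^2}{n_i}\ ,\quad (0,\Delta)\cdot N_c\alpha=2s\sum_i\Delta_i\ ,\quad |N_c\alpha|^2=2s\Big(2s+\sum_in_i\Big)\ .
\ee
Therefore
\be
\frac{1}{f_a^2}=s\left[\sum_i\frac{\Delta_i^2}{n_i}-\frac{(\sum_i\Delta_i)^2}{2s+\sum_in_i}\right]\ . \label{fa}
\ee
The decay constant depends only on the gauge coupling and on integers. For comparison, the model-independent axion alone has $f_{\rm MI}=1/(\sqrt2\,s)$ \cite{SW}.

\subsection{More general couplings}\label{robust}

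The factorized form (\ref{model}) makes the solution exact, but it is not essential. The Hessian is positive definite transverse to the symmetry orbits. By the implicit function theorem, any sufficiently small deformation which preserves the gauge and PQ symmetries has a nearby minimum with the same massless axions. Its energy can be brought back to zero by adjusting the constant in $P$.

For instance, take $W=W_0P(Z)+N_c\Lambda^3\tilde P(Z)$ with another function $\tilde P$, and define $y=N_c\Lambda^3\tilde P/W$. Then (\ref{V}) keeps its form, with $G_Z$ shifted by $y\,(\tilde P'/\tilde P-P'/P)$. Even for $\tilde P$ very different from $P$, this shift is of order $1/\beta$, which is below $0.03$ in our examples.

\section{A protected axion: coprime charges}\label{quality}

\subsection{The models}

Let the visible sector involve a single flavon $\phi$ of $U(1)_X$ charge $-1$, and let its anomaly $c$ be an integer. Then $I=\zeta\phi^c$. We add $L\geq1$ scalars $\sigma_1,\dots,\sigma_L$ of equal $U(1)_X$ charge. We also gauge the $U(1)^{L-1}$ which rotates their phases while leaving $\sigma\equiv\sigma_1\cdots\sigma_L$ invariant. The hidden sector has $N_f\geq N_c$ flavors with identical charges, neutral under $U(1)^{L-1}$. For a positive integer $b$, define
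\be
p=c-N_f>0\ ,\qquad n=bN_f\ ,\qquad\text{and require}\quad\gcd(p,n)=1\ .
\ee
The $U(1)_X$ charges are
\be
X(\phi)=-1\ ,\qquad X(\sigma)=-\frac pn\ ,\qquad X(M)=\frac{c}{N_f}\ ,\qquad X(\zeta)=c\ . \label{charges}
\ee
The charge of $M$ is the one imposed by universality. It allows the flavor-universal mass
\be
m_Q=\phi\,\sigma^b\ ,\qquad\text{so that}\qquad\Lambda^{3N_c}=\zeta\,\phi^{N_f}\sigma^n\ .
\ee
The difference $X(Q)-X(\tilde Q)$ is free. We choose it generic, so that operators carrying hidden baryon number are forbidden up to any desired order. The holomorphic invariants of the hidden quarks which remain are polynomials in $M$.

Here $N=L+1$ and $R=L$, with $\Delta_\phi=p$ and $\Delta_{\sigma_\alpha}=-n$. By Theorems 1 and 2 there is exactly one massless axion, it couples to QCD, and
\be
|\phi|^2=\frac{N_f}{2s}\ ,\qquad|\sigma_\alpha|^2=\frac{n}{2s}\ ,\qquad\epsilon\equiv|O|=|\phi|^p|\sigma|^n\ . \label{eps}
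\ee
The PQ symmetry rotates the $\sigma_\alpha$, the hidden quarks and $\zeta$, keeping $m_QM$ and $\Lambda^3$ fixed. It leaves $\phi$ and the visible fields untouched.

\subsection{All gauge-invariant operators}

We now add to $K$ every gauge-invariant, PQ-breaking monomial in $\zeta,\phi,\sigma_\alpha,M$ and their conjugates. We add to $W/P$ every holomorphic one. In both cases $M$ is evaluated on (\ref{exact}), and all flavor contractions of a given degree are counted as one term. The coefficients are functions of $Z$, and in $K$ also of $\bar Z$ and $S+\bar S$. They have arbitrary phases. We assume that they and their derivatives $\partial_Z$, $\partial_{\bar Z}$, $\partial_Z\partial_{\bar Z}$ have modulus at most one in the vacuum.

Define
\be
\eta=\frac{\lambda}{|m_Q|^2}\ ,\quad\tau=\frac{\lambda^{N_c}}{|\phi|^{2N_f}}\ ,\quad C^{-1}=(1-|\zeta|^2)(1-|M|^2)(1-|\phi|^2)\prod_\alpha(1-|\sigma_\alpha|^2)\ .
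\ee
Let $\chi_{\rm top}\simeq(75.5\ {\rm MeV})^4\simeq9.2\times10^{-79}$ be the topological susceptibility of QCD \cite{GHPV}.\\

\noindent{\bf Theorem 3.} {\it Suppose that $|\phi|,|\sigma_\alpha|<1$ and
\be
\eta,\tau,|W|\leq10^{-2}\ ,\quad\lambda,\epsilon,|I|\leq10^{-4}\ ,\quad C\leq2\ ,\quad\lambda^{N_c(1+p/2N_f)}\leq|I|^2\ . \label{hyp}
\ee
To first order in these operators, their sum displaces the QCD angle by}
\be
|\bar\theta|\ \leq\ 30\,\frac{m_{3/2}^2}{\chi_{\rm top}}\left(\epsilon+\frac{|I|}{|W|}\right)\ . \label{bound}
\ee

\noindent{\bf Proof.} {\it Classification.} The net degree of a monomial in a field is its degree in that field minus its degree in the conjugate. Invariance under $U(1)^{L-1}$ forces all the $\sigma_\alpha$ to have the same net degree $d_\sigma$. Let $k,\ell,d_\phi$ be the net degrees in $\zeta,M,\phi$. By (\ref{charges}), invariance under $U(1)_X$ reads
\be
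(d_\phi-N_fk-\ell)+\frac pn\,(d_\sigma-nk-b\ell)=0\ .
\ee
Since $p$ and $n$ are coprime, the solutions are labeled by an integer $j$:
\be
d_\phi=N_fk+\ell+jp\ ,\qquad d_\sigma=n(k-j)+b\ell\ . \label{lattice}
\ee
The monomial has the phase of $(\Lambda^{3N_c})^k(m_QM)^\ell(\phi^p/\sigma^n)^j$. Now $m_QM=\Lambda^3$ and $\phi^p/\sigma^n=I/\Lambda^{3N_c}$. Along the axion direction the monomial is thus proportional to $e^{ij\theta}$, and it breaks the PQ symmetry exactly when $j\neq0$. To bound $\theta$-derivatives, we need the sums $\Sigma_W$ and $\Sigma_K$ of the moduli of the monomials in $W$ and $K$, each weighted by $|j|$.

{\it Superpotential.} Here $k,\ell,d_\phi,d_\sigma\geq0$, and the modulus of the monomial is exactly
\be
\lambda^{N_c(k-j)+\ell}\,|I|^j\ .
\ee
For $j\geq1$, the condition $d_\sigma\geq0$ gives $\ell\geq N_f(j-k)$. Since $N_f\geq N_c$, each of the $j+1$ values $k\leq j$ contributes at most $|I|^j/(1-\lambda)$ after summing over $\ell$. The values $k>j$ add at most $|I|^j\lambda/(1-\lambda)^2$. The total at fixed $j$ is at most $(j+1)|I|^j/(1-\lambda)^2$.

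For $j=-J\leq-1$, the condition $d_\phi\geq0$ gives $N_fk+\ell\geq Jp$, and hence $N_ck+\ell\geq JpN_c/N_f$. We apply this to half of the exponent $N_ck+\ell$. With the last condition in (\ref{hyp}), the modulus is at most
\be
\lambda^{(N_ck+\ell)/2}\left(\frac{\lambda^{N_c(1+p/2N_f)}}{|I|}\right)^J\leq\lambda^{(k+\ell)/2}\,|I|^J\ .
\ee
Summing both signs of $j$,
\be
\Sigma_W\leq\frac{2|I|}{(1-\lambda)^2(1-|I|)^3}+\frac{|I|}{(1-\sqrt\lambda)^2(1-|I|)^2}\leq3.1\,|I|\ . \label{SW}
\ee

{\it K\"ahler potential.} Monomials with the same net degrees differ by powers of $|\zeta|^2$, $|M|^2$, $|\phi|^2$ and $|\sigma_\alpha|^2$. Their sum is $C$ times the lowest one, whose modulus is
\be
|\zeta|^{|k|}|M|^{|\ell|}|\phi|^{|d_\phi|}|\sigma|^{|d_\sigma|}\ \leq\ \eta^{|\ell|}\ |\zeta|^{|k|}\,|\phi|^{|N_fk+jp|}\,|\sigma|^{n|k-j|}\ . \label{Kmon}
\ee
We used (\ref{lattice}), the triangle inequality and $|M/m_Q|=\eta$. By complex conjugation it is enough to consider $j\geq1$. The factor multiplying $\eta^{|\ell|}$ is at most
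\be
\epsilon^j\tau^{|k|}\quad(k<0)\ ,\qquad|I|^k\epsilon^{j-k}\quad(0\leq k\leq j)\ ,\qquad|I|^j\lambda^{N_c(k-j)}\quad(k>j)\ .
\ee
Since $\lambda^{N_c}\leq\tau$, its sum over $k$ is at most $(\epsilon+|I|)^j(1+\tau)/(1-\tau)$. Summing over $\ell$ and $j$,
\be
\Sigma_K\leq2C\,\frac{1+\eta}{1-\eta}\,\frac{1+\tau}{1-\tau}\,\frac{\epsilon+|I|}{(1-\epsilon-|I|)^2}\leq4.2\,(\epsilon+|I|)\ . \label{SK}
\ee

{\it Potential.} The new operators change $G$ by $\delta G=\delta K+\delta W/W+\delta\bar W/\bar W$. At first order, the axion potential is the change of $V$ evaluated on the unperturbed vacua. There the bracket in (\ref{V}) and the D-terms vanish, and the only nonzero first derivative of $G$ is $G_Z=\sqrt3$. Varying $G^{I\bar J}G_IG_{\bar J}$ gives
\be
\delta V=m_{3/2}^2\left[\sqrt3\,(\partial_Z+\partial_{\bar Z})\,\delta G-3\,\partial_Z\partial_{\bar Z}\,\delta G\right]\ . \label{dV}
\ee
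No derivative acts on $S$, $\phi$ or $\sigma_\alpha$, so the large degrees of the monomials produce no enhancement. It follows that
\be
|\partial_\theta\delta V|\leq m_{3/2}^2\left[(2\sqrt3+3)\,\Sigma_K+2\sqrt3\,\frac{\Sigma_W}{|W|}\right]\leq30\,m_{3/2}^2\left(\epsilon+\frac{|I|}{|W|}\right)\ ,
\ee
where we used (\ref{SW}), (\ref{SK}) and $|W|\leq10^{-2}$. Balancing this against the QCD potential $\chi_{\rm top}\theta^2/2$ gives (\ref{bound}). $\square$\\

The bound is optimal up to its numerical factor. Its two terms are the contributions to (\ref{dV}) of $O$ and $I$ with generic coefficients, and by Theorem 1 neither operator can be forbidden. The operator $I$ has the quantum numbers of a small QCD instanton dressed by the quark masses, and it is allowed whether or not there is a hidden sector. The effect of the hidden sector is therefore subdominant when $\epsilon\leq|I|/|W|$. Using $\epsilon=|\phi|^{c-2N_f}\lambda^{N_c}e^{s}$, this condition is
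\be
2s\,\lambda^{N_c+1}\leq e^{-2s}\,|\phi|^{2N_f}\ . \label{floor}
\ee

\subsection{Loops and other fields}\label{loops}

Theorem 3 covers the operators built from $\zeta$, the scalars and the mesons. Operators containing other fields contribute through loops or low-energy vev's. We estimate these by the usual power counting, which is not part of the theorem.

The ultraviolet part of a loop is polynomial in the background fields. It only renormalizes coefficients which we have already included. The infrared part replaces each field by a physical scale. An MSSM field brings a scale no larger than about $m_{3/2}$, far below the power of $|\phi|$ which would compensate its charge. A pair of heavy visible quarks brings at most its mass, which carries exactly the charge to be compensated. A pair of hidden quarks brings at most its mass or the square of the strong scale, and in our examples the mass is the larger of the two. These contributions therefore do not exceed those of the monomials above.

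Heavy fields can enhance PQ breaking when they form chains of states with different charges \cite{Bonnefoy}. Such chains are absent here, because each heavy sector has flavor-universal charges and a single mass operator.

\section{Gauged flavor symmetry: two examples}\label{examples}

\subsection{Charges and anomalies}

We give the MSSM fields the $U(1)_X$ charges
\be
q=u=e=\big(\tfrac72,\tfrac52,\tfrac12\big)\ ,\quad d=\big(\tfrac52,\tfrac32,\tfrac32\big)\ ,\quad l=\big(\tfrac72,\tfrac32,\tfrac32\big)\ ,\quad h_u=-1\ ,\quad h_d=0\ .
\ee
The Yukawa eigenvalues scale as $|\phi|^{(6,4,0)}$ for up quarks, $|\phi|^{(6,4,2)}$ for down quarks and $|\phi|^{(7,4,2)}$ for leptons. This is a realistic pattern for $|\phi|\simeq0.15$--$0.2$. A Planck-scale $\mu$-term is forbidden by holomorphy, while $\bar\phi H_uH_d$ is allowed in $K$, as in \cite{Nir}. We choose $n$ odd, so the half-integer charges forbid the renormalizable R-parity violating couplings.

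The anomalies with $SU(3)_c$, $SU(2)_L$ and hypercharge are
\begin{align}
&\textstyle\sum(2q+u+d)=25\ ,\qquad\sum(3q+l)+h_u+h_d=25\ ,\nonumber\\
&\textstyle\sum\big(\frac13q+\frac83u+\frac23d+l+2e\big)+h_u+h_d=\frac53\times25\ .
\end{align}
They are universal, with the standard normalization of hypercharge. We consider two models.

{\it Model A} has $L=1$, so $U(1)_X$ is the only new abelian factor. We add seven pairs ${\bf5}+\bar{\bf5}$ of charges $3\pm\omega$, with $\omega$ generic so that they do not mix with the MSSM. Their mass is $|\phi|^6\simeq2.6\times10^{13}$ GeV, and $c=25+7\times6=67$. At one loop they lower $s$ at the unification scale from its MSSM value of about $160$ by $7\ln(2\times10^{16}/2.6\times10^{13})\simeq47$. We take $s=114$.

{\it Model B} has $L=4$ and no exotic Standard Model matter, so $c=25$ and we take $s=160$. The full gauge group has rank $16$.

The remaining anomalies can be matched without affecting the axion. The $X^2Y$ anomaly is removed by adding to $X$ a multiple of $Y$, which changes no selection rule. For $L>1$ we add $L$ spectators with $U(1)^{L-1}$ charges opposite to those of the $\sigma_\alpha$ and a common generic $X$ charge. They cancel the cubic anomalies of $U(1)^{L-1}$. We choose this charge so that the mixed anomaly with $U(1)_X$ corresponds to a positive level. Finally, three or more spectators charged only under $U(1)_X$ ensure ${\rm Tr}\,X=12c$, the gravitational GS condition in our normalization, and ${\rm Tr}\,X^3>0$, which fixes the level of $U(1)_X$. For generic charges the spectators have no linear or bilinear couplings. Their scalars have mass $m_{3/2}$ and no vev.

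\subsection{Scales and axion couplings}

Table \ref{tab} follows by substitution in (\ref{lambda}), (\ref{m32}), (\ref{fa}), (\ref{eps}) and (\ref{bound}), with $m_a=5.70\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ \cite{GHPV}. All the conditions (\ref{hyp}) hold. In both models $\tau<e^{-130}$. The logarithm of the last condition reads $-1088\leq-484$ in model A and $-537\leq-404$ in model B. The hidden quark masses and the condensation scale exceed $10^{-7}$, far above $\Omega m_{3/2}\lesssim2\times10^{-12}$, which justifies the use of (\ref{exact}).

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Model A & Model B\\
\midrule
$(N_c,N_f,L,b)$ & $(4,5,1,5)$ & $(9,11,4,3)$\\
$(c,p,n)$ & $(67,62,25)$ & $(25,14,33)$\\
$s$ & $114$ & $160$\\
\midrule
$|\phi|\,,\ |\sigma_\alpha|$ & $0.148\,,\ 0.331$ & $0.185\,,\ 0.321$\\
$\ln|\phi|\,,\ \ln|\sigma|$ & $-1.910\,,\ -1.105$ & $-1.685\,,\ -4.544$\\
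$\lambda$ & $3.9\times10^{-17}$ & $1.4\times10^{-16}$\\
$\eta\,,\ C$ & $1\times10^{-10}\,,\ 1.15$ & $3\times10^{-3}\,,\ 1.60$\\
$\epsilon$ & $3.7\times10^{-64}$ & $4.3\times10^{-76}$\\
$|I|/|W|$ & $9\times10^{-92}$ & $3.6\times10^{-75}$\\
\midrule
$m_{3/2}$ & $18$ TeV & $89$ TeV\\
bound (\ref{bound}) on $|\bar\theta|$ & $7\times10^{-13}$ & $2\times10^{-22}$\\
$f_a$ & $8.1\times10^{15}$ GeV & $1.8\times10^{16}$ GeV\\
$m_a$ & $0.70$ neV & $0.32$ neV\\
\bottomrule
\end{tabular}
\caption{The two examples. Quantities without units are in Planck units.}\label{tab}
\end{table}

Both models satisfy $|\bar\theta|<10^{-10}$, and model B also satisfies (\ref{floor}). At the same gauge coupling, quark masses and gravitino mass, removing its hidden sector would not improve the order of magnitude of its axion quality.

The visible fields are neutral under the PQ symmetry, so the anomalous couplings to gauge fields come from the shift of $S$ alone. The prediction $E/N=1+5/3=8/3$ of \cite{BD} therefore survives. By (\ref{lattice}), the axion circle is parametrized once by the phase of $\phi^p/\sigma^n$, so the domain wall number is one.

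In model B we find $f_a\simeq1.6f_{\rm MI}$. The axion is thus lighter than the lower limit of about $0.5$ neV obtained in \cite{BDRS} for heterotic closed-string axions. That limit comes from a sum of positive contributions to $f_a^{-2}$, one of which is $f_{\rm MI}^{-2}$. Here the condensate removes a direction which is mostly ${\rm Im}\,S$, and (\ref{fa}) contains no such term.

\section{Comments on the hidden sector and on the assumptions}\label{comments}

The size of the hidden sectors is not an accident of our choices. For any number of scalars, $|\Delta_i|\leq c_i+n_i$ implies
\be
|O|\geq|I|\,\lambda^{N_c}e^{2s}\ .
\ee
With the visible sector, gauge coupling and condensation scale of model B, the requirement $m_{3/2}^2|O|\lesssim10^{-10}\chi_{\rm top}$ gives $N_c\gtrsim7$. When the condensate stabilizes the dilaton, a large hidden group is what protects the axion. Similarly, $(n/2s)^{n/2}\geq e^{-s/e}$ for all $n$. For $L=1$ with only the MSSM this gives $\epsilon\gtrsim10^{-44}$, which is too large for a TeV gravitino. This is why model A contains extra matter and model B extra $U(1)$'s.

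We have assumed that the other moduli are heavy and that no other hidden group condenses. The constant $W_0$ and the vacuum energy are tuned, as is usual in this type of stabilization. We have also taken $M_P$ as the scale suppressing higher-dimensional operators.

PQ-preserving corrections cannot generate an axion potential, but they can move the vev's and change the numerical factor in (\ref{bound}). The classification (\ref{lattice}) and the sums (\ref{SW}), (\ref{SK}) hold for any vev's satisfying (\ref{hyp}). The value of $\epsilon$ is however sensitive to them. At fixed $m_{3/2}$, a common increase of the vev's relative to the cutoff by about $20\%$ in model B, or $6\%$ in model A, would use up the margin with respect to $10^{-10}$. Larger shifts would require a different choice of the integers.

Finally, (\ref{bound}) concerns explicit breaking of the PQ symmetry, and not the small $\bar\theta$ induced by PQ-preserving sources of CP violation. We have not studied the superpartner spectrum or the cosmology, which for such decay constants requires a small misalignment angle or late entropy production. Whether the charges (\ref{charges}) occur in an explicit heterotic compactification remains open.

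\end{document}
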